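\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[scale=.8]{geometry}
\usepackage[colorlinks=true]{hyperref}
\parskip\medskipamount
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\TT}{\mathscr{T}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sz}{{|\cdot|}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title{\bf Sharp Perron--Frobenius and Kesten--Stigum theorems for the tree-valued growth-fragmentation-isolation process}
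\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the growth-fragmentation-isolation process in which the attached trees have an arbitrary law. Gu, Shen and Zhang proved a Perron--Frobenius theorem for it under a second moment assumption. We show that such a theorem holds if and only if the first moment semigroup is finite. This is always the case when the fragmentation rate $\gamma$ is at most the detection rate $\theta$. For $\gamma>\theta$ we give a necessary and sufficient condition, and the optimal moment exponent is $(\gamma-\theta)/(\gamma+\theta)$. The convergence is exponential, its relative error is uniform in the initial tree, and it holds for every polynomial weight that the left eigenvector integrates. We also find the exact Kesten--Stigum condition.
\end{abstract}

\noindent\textbf{Key words:} branching process, Perron--Frobenius theory, Kesten--Stigum theorem, recursive tree, heavy tails

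\section{Introduction}

\subsection{Main result}

The \textbf{growth-fragmentation-isolation process} (GFI) was introduced by Bansaye, Gu and Yuan \cite{BGY} as a model of contact tracing. We consider the general version of Gu, Shen and Zhang \cite{GSZ}. Fix $\beta,\gamma,\theta>0$ and a probability $p$ on the set $\TT$ of finite recursive trees. The active vertices form a forest, whose components are called \emph{clusters}. Three kinds of events occur independently.
\begin{enumerate}
\item[(G)] At rate $\beta$, each active vertex is joined by an edge to the root of a new tree of law $p$.
\item[(F)] At rate $\gamma$, each edge disappears.
\item[(I)] At rate $\theta$, each active vertex is detected, and its whole cluster becomes inactive for good.
\end{enumerate}
Let $X_s(\bt)$ count the clusters of type $\bt$ at time $s$, and let $M_s(\bt,\bt'):=\E_{\bt}[X_s(\bt')]\in[0,\infty]$ be the first moment semigroup. A \emph{Perron triplet} consists of $\lambda\in\mathbb R$ and $\pi,h:\TT\to(0,\infty)$ such that
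\[
\pi M_s=e^{\lambda s}\pi,\qquad M_sh=e^{\lambda s}h\quad(s\ge0),\qquad \br{\pi,1}=\br{\pi,h}=1 .
\]
Write $|\bt|$ for the number of vertices of $\bt$, $T$ for a tree of law $p$, and $\bm_b:=\E|T|^b$. Assuming $\bm_2<\infty$, Theorem 1.1 of \cite{GSZ} states that there is a unique Perron triplet, that $\br{\pi,\sz^2}<\infty$, and that
\begin{equation}\label{eq:old}
\sup_{|f|\le\sz^2}\big|e^{-\lambda s}M_sf(\bt)-h(\bt)\br{\pi,f}\big|\le C|\bt|^2e^{-\omega s},\qquad s\ge0,\ \bt\in\TT,
\end{equation}
for some $C,\omega>0$. Its authors suggest that the assumption may be weakened. We determine exactly what is needed.

A large tree is detected quickly, so its size overstates its contribution. The relevant quantity is the time that its vertices spend active. Let $\Xi_s$ be the number of vertices \emph{of the initial tree} that are still active at time $s$, and put
\[
A:=\int_0^1\Xi_s\,ds,\qquad G(\bt):=\E_{\bt}[A],\qquad \alpha:=\frac{\gamma-\theta}{\gamma+\theta}\in(-1,1).
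\]
We write $\E_p$ when the initial tree has law $p$. Thus $\beta\,\E_p[A]$ is the mean number of trees attached directly to a tree of law $p$ during one unit of time.

\begin{theorem}\label{thm:PF}
For every law $p$, the following are equivalent.
\begin{enumerate}
\item[(i)] $M_s(\bt,\bt')<\infty$ for some $s>0$ and some $\bt,\bt'\in\TT$.
\item[(ii)] $\gamma\le\theta$, or $\E_p[A]<\infty$.
\item[(iii)] A Perron triplet exists.
\end{enumerate}
In this case the triplet is unique. For every $q\ge0$ with $\br{\pi,\sz^q}<\infty$, there are $C,\omega>0$ such that
\begin{equation}\label{eq:main}
\sup_{|f|\le\sz^q}\big|e^{-\lambda s}M_sf(\bt)-h(\bt)\br{\pi,f}\big|\le C\,h(\bt)\,e^{-\omega s},\qquad s\ge1,\ \bt\in\TT .
\end{equation}
The moment $\br{\pi,\sz^q}$ is finite for $q<1$, and for $q=1$ if $\gamma\ne\theta$. For $q>1+\max(\alpha,0)$, it is finite if and only if $\bm_{q-1}<\infty$. Finally, $h$ is bounded if $\gamma\le\theta$, and $h\asymp G$ if $\gamma>\theta$.
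\end{theorem}

\begin{corollary}\label{cor:old}
The conclusion of \cite[Theorem 1.1]{GSZ}, recalled above, holds if and only if $\bm_1<\infty$.
\end{corollary}

The next result makes (ii) explicit. Let $*$ be the tree with one vertex. Let $\bt_e',\bt_e''$ be the two trees left when the edge $e$ is removed from $\bt$. Define
\begin{equation}\label{eq:H}
H(*):=1,\qquad H(\bt):=\frac{1+\alpha}{2(|\bt|-1)}\sum_{e\in E(\bt)}\big(H(\bt_e')+H(\bt_e'')\big).
\end{equation}

\begin{proposition}\label{prop:explicit}
Let $\gamma>\theta$.
\begin{enumerate}
\item We have $G\le CH\le C'\sz^\alpha$. If $\E\log|T|<\infty$, then $G\asymp H$, so that (ii) is equivalent to $\br{p,H}<\infty$.
\item If $\bm_\alpha<\infty$, then $\E_p[A]<\infty$. If $\E[|T|^\alpha\log|T|]<\infty$, then $\E_p[A\log_+A]<\infty$.
\item Both implications in (2) are equivalences when $p$ is supported on paths.
\end{enumerate}
\end{proposition}

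Paths of all sizes exist, so the conditions in (2) are the best possible ones in terms of the law of $|T|$. The same variable $A$ governs the almost sure behavior. Below, $\cB(g)$ is the space of functions bounded in absolute value by a multiple of $g$.

\begin{theorem}\label{thm:KS}
Suppose that (ii) holds and $\lambda>0$. Start from $*$, and let $W$ be the limit of the martingale $\cW_s:=e^{-\lambda s}\br{X_s,h}$.
\begin{enumerate}
\item If $\E_p[A\log_+A]<\infty$, then $\E W=h(*)$ and $\{W>0\}$ is a.s.\ the survival event. Otherwise $W=0$ a.s.
\item For every $f\in\cB(h)$, almost surely,
\begin{equation}\label{eq:LLN}
\lim_{s\to\infty}e^{-\lambda s}\br{X_s,f}=W\br{\pi,f}.
\end{equation}
If $\E_p[A\log_+A]<\infty$, then \eqref{eq:LLN} holds in $L^1$ for every $f$ with $\br{\pi,|f|}<\infty$.
\item Suppose that $q=0$, or that $q>\alpha$ and $\bm_q<\infty$. Then for $f\in\cB(\sz^q)$, \eqref{eq:LLN} holds a.s., and $\br{X_s,f}/\br{X_s,1}\to\br{\pi,f}$ a.s.\ on survival. If instead $\bm_q=\infty$, then $\limsup_s e^{-\lambda s}\br{X_s,\sz^q}=\infty$ a.s.\ on $\{W>0\}$.
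\end{enumerate}
\end{theorem}

For comparison, \cite[Theorem 1.2]{GSZ} gives \eqref{eq:LLN} for $f\in\cB(h)$ under $\bm_2<\infty$.

\subsection{Related literature}

The case $p=\delta_*$ is solved in \cite{BGY} through the splitting property of uniform recursive trees. The closest work to ours is \cite{GSZ}. There the eigenelements are limits of finite truncations, and the convergence comes from the non-conservative Harris theorem of \cite{BCGM}. We take from \cite{GSZ} the extremal property of paths (Lemma~\ref{lem:tree}) and the irreducibility argument. The exponent $\alpha$ also appears there, in the bound $h\le C\sz^{b}$ for $b>\max(\alpha,0)$.

Building eigenvectors from first passage sums goes back to Vere-Jones \cite{VJ}. Convergence that is uniform in the initial state was characterized for absorbed Markov processes by Champagnat and Villemonais \cite{CV}. The description of tracing by an age-dependent removal rate, used in Section~\ref{sec:life}, is due to M\"uller, Kretzschmar and Dietz \cite{MKD}. The function $H$ is the mean number of fireproof vertices in Bertoin's fire model \cite{Ber}, with firing rate $\theta/\gamma$.

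General Kesten--Stigum theorems with infinitely many types are given in \cite{AH,AD,BBC}. They presuppose a Perron triplet, and their conditions involve the eigenelements or a Lyapunov function. We use the truncation method of \cite{AH} and the limit theorems of Nerman \cite{Ner}, Doney \cite{Don} and Biggins \cite{Big}.

\subsection{Strategy of proof}

When $\bm_b=\infty$ for all $b>0$, the generator is infinite on every positive power of the size. We therefore use other Lyapunov functions: a bounded one if $\gamma\le\theta$, and the resolvent of the size if $\gamma>\theta$. The resolvent is controlled by $G$ through a renewal inequality, obtained by disconnecting each new tree at its birth.

These functions reduce the eigenvalue problem to a finite matrix. A maximum principle then gives $h\ge c\sz^a$ for some $a>-1$. This lower bound shows that the $h$-transformed chain comes down from infinity, which yields the uniformity in \eqref{eq:main}. A separate estimate shows that $M_1$ maps every $\pi$-integrable power of the size into $\cB(h)$.

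For Theorem~\ref{thm:KS}, the clusters of size one form a general branching process. The main task is to compare its $L\log L$ condition with that of $A$.

\section{Preliminaries and notation}

\subsection{Trees and functions}

A recursive tree is a rooted tree whose vertices are ordered increasingly along the paths from the root. It is considered up to order-preserving isomorphism. The tree $\bt\oplus_v\bt'$ is obtained by joining the root of $\bt'$ to $v\in\bt$, the vertices of $\bt'$ coming last in the order. There are finitely many trees of each size.

We write $\br{\mu,f}=\sum_\bt\mu(\bt)f(\bt)$, and $\sz^b$ for the function $\bt\mapsto|\bt|^b$. Constants $c,C>0$ may change from line to line. They may depend on $\beta,\gamma,\theta,p$ and on the exponents, but never on the tree. The notation $f\asymp g$ means $cg\le f\le Cg$. The following inequality is proved in the appendix.

\begin{lemma}\label{lem:tree}
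If $|\bt|=n$ and $\varphi$ is a concave sequence, then
\[
\sum_{e\in E(\bt)}\big(\varphi(|\bt_e'|)+\varphi(|\bt_e''|)\big)\le2\sum_{i=1}^{n-1}\varphi(i),
\]
with equality for paths.
\end{lemma}

\subsection{Generator}

The first moment generator is $\cL f=Jf-\kappa f$, where
\[
Jf(\bt):=\beta\sum_{v\in\bt}\sum_{\bt'}p_{\bt'}f(\bt\oplus_v\bt')+\gamma\sum_{e\in E(\bt)}\big(f(\bt_e')+f(\bt_e'')\big),\qquad \kappa(\bt):=(\beta+\theta)|\bt|+\gamma(|\bt|-1).
\]
In particular $\cL1=(\gamma-\theta)\sz-\gamma$. A cluster $\bt$ lives for an exponential time of rate $\kappa(\bt)$ and is then replaced by zero, one or two clusters. This defines a genealogical tree of clusters, and $X_s$ counts its nodes alive at time $s$, whether or not there is explosion. For $f\ge0$ we thus have $M_sf=\sum_{k\ge0}M_s^{(k)}f$, where
\begin{equation}\label{eq:series}
M_s^{(0)}f=e^{-\kappa s}f,\qquad M_s^{(k+1)}f=\int_0^se^{-\kappa r}JM^{(k)}_{s-r}f\,dr .
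\end{equation}

The matrix $J$ is irreducible. Indeed, cutting off a leaf leads to $*$, and a single vertex can be added anywhere by attaching a tree and cutting the edges from its root to its children. Hence all entries of $M_s$ are positive for $s>0$.

For $f\ge0$ we have $M_{r+u}f\ge e^{-\kappa u}M_rf$. Integrating over $u\in[0,1]$ gives
\begin{equation}\label{eq:hold}
M_rf(\bt)\le C|\bt|\int_0^2M_uf(\bt)\,du,\qquad 0\le r\le1 .
\end{equation}
We also use the standard comparison principle: if $V,g\ge0$ are finite and $\cL V\le zV-g$, then
\begin{equation}\label{eq:comp}
e^{-zs}M_sV+\int_0^se^{-zr}M_rg\,dr\le V .
\end{equation}
It follows by induction for the partial sums of \eqref{eq:series}, since $JV+g\le(\kappa+z)V$. In particular $M_s1\le1$ when $\gamma\le\theta$.

A superscript $0$, as in $\cL^0,M^0_s,G^0$, refers to the process with $\beta=0$.

\subsection{Graphical construction}

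A \emph{block} is a copy of a tree together with a birth time. The initial tree is the block of generation $0$, born at time $0$. From its birth on, each vertex carries independent Poisson processes of \emph{detection marks} (rate $\theta$) and \emph{growth marks} (rate $\beta$). A growth mark creates a block of the next generation, with law $p$, joined to the vertex by an edge called its \emph{link}. Each edge is open for an exponential time of rate $\gamma$ after its birth.

Let $v_r$ be the last vertex born by time $r$ on the path from the initial root to $v$. Once born, $v$ is \emph{active} at time $s$ if there is no $r\le s$ at which a detection mark falls on the open component of $v_r$. This component receives growth and detection marks at rates in the ratio $\beta:\theta$. It therefore undergoes finitely many events before its first detection, and until then it follows (G), (F), (I). So the active vertices and open edges realize the GFI process.

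If we delete the link of a block, the block and its descendants form a GFI process of their own, the process \emph{generated} by the block. The following monotonicity is clear from the definition.
\begin{enumerate}
\item[(M)] An active vertex is also active in the process generated by its block, or by any ancestor of its block.
\end{enumerate}
Expectations of sums over growth marks are computed with the Mecke formula.

\begin{lemma}\label{lem:single}
For $s>0$ and $q\ge0$,
\begin{align}
M_s\sz^q(*)&\ge\beta e^{-(\beta+\theta)s}\int_0^s\br{p,M_r\sz^q}\,dr,\label{eq:single1}\\
M_s(*,*)&\ge\beta e^{-(\beta+\theta)s}\int_0^s(1-e^{-\gamma r})\br{p,M_r(\cdot,*)}\,dr.\label{eq:single2}
\end{align}
\end{lemma}

\begin{proof}
Restrict to the event that the only mark of the initial vertex in $[0,s]$ is a growth mark, at time $s-r$. The new block then evolves as in the process it generates, except that one cluster carries an extra vertex while the link is open. The link is closed at time $s$ with probability $1-e^{-\gamma r}$.
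\end{proof}

\section{The lifetime of an attached tree}\label{sec:life}

This section compares $G$ with the first moment semigroup and proves Proposition~\ref{prop:explicit}. Put $S_s(\bt):=\E_\bt[\Xi_s]$. Since $\Xi_s$ is non-increasing, $sS_s\le G$ for $s\le1$.

\subsection{Reduction to a process without growth}

Consider a block attached to a vertex $u$. Let $D\in[0,\infty]$ be the first time, counted from its birth, at which a detection mark in the block or its descendants is connected to $u$ by open edges. Before this can happen, the block must receive a mark. Hence
\begin{equation}\label{eq:D}
\PP(D\le r)\le\E\big[1\wedge(\beta+\theta)r|T|\big].
\end{equation}
So $\vartheta(r):=\theta+\beta\,\PP(D\le r)$ decreases to $\theta$ as $r\downarrow0$.

For $u$ in the initial tree $\bt$, let $\eta_u$ be the time at which $u$ would become inactive if all the edges of $\bt$ were deleted at time $0$. The $\eta_u$ are i.i.d.\ and independent of the lifetimes of the edges of $\bt$. By Poisson thinning, $\PP(\eta_u>s)=\exp(-\int_0^s\vartheta)$.

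Let $\cC_r(v)$ be the open component of $v$ inside $\bt$ at time $r$. It is non-increasing in $r$. The vertex $v$ is active at time $s$ if and only if there is no $u$ with $\eta_u\le s$ and $u\in\cC_{\eta_u}(v)$. In other words, \emph{the initial vertices evolve as a process without growth, with detection rate $\vartheta(r)$ at time $r$}. In particular,
\begin{equation}\label{eq:S}
S_s(\bt)=\sum_{v\in\bt}\E\exp\Big(-\int_0^s\vartheta(r)|\cC_r(v)|\,dr\Big).
\end{equation}
As $\vartheta\ge\theta$, this gives $S_s\le S^0_s=M_s^0\sz$ and $G\le G^0$.

\subsection{Upper and lower bounds}

Suppose that $\E_p[A]<\infty$. For $\zeta\ge1$, the variable $A_\zeta:=\int_0^\infty e^{-\zeta r}\Xi_r\,dr$ satisfies $e^{-\zeta}A\le A_\zeta\le2A$. By dominated convergence we can fix $\zeta\ge1$ with
\begin{equation}\label{eq:zeta}
\beta\,\E_p[A_\zeta]\le\tfrac14 .
\end{equation}
Define $U:=\int_0^\infty e^{-\zeta s}M_s\sz\,ds$.

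\begin{lemma}\label{lem:mass}
If $\E_p[A]<\infty$, then $U\asymp G$, and $M_s\sz\le CG/s$ for $0<s\le1$.
\end{lemma}

\begin{proof}
Let $k(s):=\br{p,S_s}$. Apply (M) to the blocks of generation one and use induction on $j$. This bounds the mean number of active vertices of generation $j$ at time $s$ by the convolution $\beta^j(S_\cdot(\bt)*k^{*j})(s)$. Taking Laplace transforms and using \eqref{eq:zeta}, we get $U(\bt)\le\frac43\E_\bt[A_\zeta]\le3G(\bt)$. Clearly $U\ge e^{-\zeta}G$.

If $f\ge0$ is non-increasing, then $re^{-\zeta r}f(r)\le\hat f:=\int_0^\infty e^{-\zeta u}f(u)\,du$. Write $s=r_0+\dots+r_j$ inside the convolution of $j+1$ such functions. This gives
\[
se^{-\zeta s}(f_0*\dots*f_j)(s)\le(j+1)\prod_i\hat f_i .
\]
Hence $se^{-\zeta s}M_s\sz\le2G\sum_j(j+1)4^{-j}$.
\end{proof}

\begin{lemma}\label{lem:lower}
Let $\gamma>\theta$ and $\beta\ge0$. For every $r>0$ there is $c_r>0$ such that $S_r\ge c_rG$ and $M_r(\cdot,*)\ge c_rG$.
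\end{lemma}

\begin{proof}
Let $N_u$ be the mean number of active components of the initial tree at time $u$. Components are created at rate $\gamma$ per open edge and destroyed at rate $\vartheta(u)$ per vertex. Hence, for almost every $u$,
\[
N_u'=\gamma(S_u-N_u)-\vartheta(u)S_u,\qquad\text{that is,}\qquad(e^{\gamma u}N_u)'=e^{\gamma u}(\gamma-\vartheta(u))S_u .
\]
Fix $0<s<\min(r,1)$ with $\vartheta(s)<\gamma$. Then $\int_0^sS_u\,du\le CN_s$. Since $S$ is non-increasing, both $G$ and $S_s$ are at most $s^{-1}\int_0^sS_u\,du$. So $\max(G,S_s)\le\ell N_s/2$ for an integer $\ell$ that does not depend on the tree.

The mean number of active components of size greater than $\ell$ at time $s$ is at most $S_s/\ell\le N_s/2$. Those of size at most $\ell$ therefore have mean number at least $N_s/2\ge G/\ell$.

Condition on a given subtree of size at most $\ell$ being an active component at time $s$. The only condition this puts on the marks of its vertices is $\eta_u>s$ for each of them, which holds if they have no marks in $[0,r]$. So with conditional probability at least $e^{-(\beta+\theta)\ell r}(1-e^{-\gamma(r-s)})^{\ell}$, these vertices have no marks in $[0,r]$ and all the edges of the subtree are closed at time $r$. They are then active clusters of size one at time $r$. Both bounds follow.
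\end{proof}

\subsection{The explicit criteria}

\begin{proof}[Proof of Proposition~\ref{prop:explicit}]
Let $H_n:=\prod_{j=1}^{n-1}(1+\alpha/j)$. Then $H_n\asymp n^\alpha$, $H_n\le n$, and $(n-1)H_n=(1+\alpha)\sum_{i<n}H_i$. The sequence is concave, because the ratio of consecutive increments is $(n+\alpha)/(n+1)<1$. By Lemma~\ref{lem:tree} and induction, $H(\bt)\le H_{|\bt|}$, with equality for paths.

The recursion \eqref{eq:H} says that $\cL^0H=-\theta H$. Without growth only finitely many types are reachable, so $M^0_sH=e^{-\theta s}H$. Using $H\le\sz$, and Lemma~\ref{lem:lower} with $\beta=0$, we obtain
\begin{equation}\label{eq:HS}
H\le e^{\theta s}S_s^0,\qquad S_1^0\le G^0\le CM_1^0(\cdot,*)\le CM_1^0H\le CH .
\end{equation}
This proves $G\le CH\le C'\sz^\alpha$.

Now assume $\E\log|T|<\infty$. By \eqref{eq:D},
\[
\E\log_+(1/D)=\int_0^1\PP(D\le r)\frac{dr}{r}\le C+\E\log|T|<\infty .
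\]
Choose $v$ uniformly in $\bt$, and put $I_u:=\theta\int_u^1|\cC_r(v)|\,dr$. Let $\mathbb Q$ be the law of $v$ and the edge lifetimes, biased by $e^{-I_0}$. Jensen's inequality and \eqref{eq:HS} give, for $0<u\le1$,
\[
\E_{\mathbb Q}[I_u]\le\log\E_{\mathbb Q}[e^{I_u}]=\log\frac{S_u^0(\bt)}{S_1^0(\bt)}\le\log\frac{G^0(\bt)}{uS^0_1(\bt)}\le\log\frac Cu .
\]
By \eqref{eq:S} and Jensen's inequality again,
\[
\frac{S_1(\bt)}{S_1^0(\bt)}=\E_{\mathbb Q}\exp\Big(-\frac\beta\theta\int_{(0,1]}I_u\,\PP(D\in du)\Big)\ge\exp\Big(-\frac\beta\theta\,\E\Big[\log\frac CD;\,D\le1\Big]\Big)>0 .
\]
Hence $G\ge S_1\ge cS^0_1\ge cH$, and (1) is proved. Statement (2) follows from $G\le C\sz^\alpha$ and $A\le|\bt|$.

For (3), let $p$ be supported on paths. If $\E\log|T|<\infty$, then $G\asymp\sz^\alpha$ on paths. Both converses follow, the second by Jensen's inequality. If $\E\log|T|=\infty$, fix $\theta'\in(\theta,\gamma)$ and $s\in(0,1]$ with $\vartheta(s)\le\theta'$. Use \eqref{eq:S} and the first bound of \eqref{eq:HS} with $\theta'$ in place of $\theta$. This gives $G\ge sS_s\ge c\sz^{\alpha'}$ on paths, with $\alpha'=(\gamma-\theta')/(\gamma+\theta')>0$. Since $\bm_{\alpha'}=\infty$, we get $\E_p[A]=\infty$.
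\end{proof}

\section{Existence and uniqueness of Perron's root}

Condition (ii) is assumed in Sections~\ref{ss:lyap}--\ref{ss:reg}. We call an exponent $a$ \emph{admissible} if $a=0$ when $\gamma>\theta$, and if $-1<a<\alpha$ when $\gamma\le\theta$. Our first goal is the following.

\begin{proposition}\label{prop:eigen}
There is a unique Perron triplet. The function $h$ is bounded if $\gamma\le\theta$, and $h\asymp G$ if $\gamma>\theta$. For every admissible $a$,
\begin{equation}\label{eq:int}
\int_0^1M_r\sz^{1+a}\,dr\le Ch .
\end{equation}
Moreover, there are $C,\omega>0$ such that
\begin{equation}\label{eq:ergo}
\sup_{|f|\le h}\big|e^{-\lambda s}M_sf-h\br{\pi,f}\big|\le Ce^{-\omega s}h,\qquad s\ge0 .
\end{equation}
\end{proposition}

\subsection{Lyapunov functions}\label{ss:lyap}

\begin{lemma}\label{lem:drift}
Let $a$ be admissible.
\begin{enumerate}
\item $\cL\sz^a\ge c\sz^{1+a}-C$.
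\item Let $b\ge0$ and $b>\alpha$. Then $\cL^0\sz^b\le-c\sz^{1+b}+C$. The same holds for $\cL$ if $\bm_b<\infty$.
\item There is a function $V\ge c$ with $V(\bt)=o(|\bt|^{1+a})$ as $|\bt|\to\infty$, and $\cL V\le-c\sz^{1+a}+C$. It is bounded if $\gamma\le\theta$, and $V\asymp G$ if $\gamma>\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $n=|\bt|$. For $0\le b\le1$, Lemma~\ref{lem:tree} gives
\[
\cL^0\sz^b(\bt)\le2\gamma\sum_{i<n}i^b-\big(\gamma(n-1)+\theta n\big)n^b=(\gamma+\theta)\Big(\frac{1+\alpha}{1+b}-1+o(1)\Big)n^{1+b}.
\]
For $-1<b\le0$ the inequality is reversed, by convexity. For $b\ge1$, fragmentation does not increase the sum of the $b$-th powers, so $\cL^0\sz^b\le-\theta\sz^{1+b}$. The growth term equals $\beta n^{1+b}\,\E[(1+|T|/n)^b-1]$. By dominated convergence it is $o(n^{1+b})$ if $b\le0$ or $\bm_b<\infty$. This proves (1) and (2).

If $\gamma\le\theta$, take $V=2-\sz^a$, and use (1) and $\cL1\le0$. If $\gamma>\theta$, take $V=U$. By Lemma~\ref{lem:mass} and Proposition~\ref{prop:explicit}, $U\asymp G\le C\sz^\alpha$. The Laplace transform of \eqref{eq:series} reads $(\kappa+\zeta)U=\sz+JU$. Hence $U\ge c$, and $\cL U=\zeta U-\sz\le-c\sz+C$.
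\end{proof}

\subsection{Construction of the eigenelements}

\begin{proof}[Proof of Proposition~\ref{prop:eigen}]
Fix an admissible $a$, and let $V$ be given by Lemma~\ref{lem:drift}.

\emph{Step 1: a finite matrix.} Put $z_0:=-\kappa(*)=-\min\kappa$. Choose a finite set $K\ni*$ such that $\cL V\le z_0V-c\sz^{1+a}$ outside $K$. For $z>z_0$, define
\[
P_z(\bt,\bt'):=\frac{J(\bt,\bt')}{\kappa(\bt)+z},\qquad Q_z(\bt,\bt'):=\one_{\{\bt\notin K\}}P_z(\bt,\bt').
\]
Since $\kappa+z\le C_z\sz$ and $V\ge c$, we have $Q_zV+c_z\sz^a\le V$ everywhere. Iterating gives
\begin{equation}\label{eq:sum}
\sum_{k\ge0}Q_z^k\sz^a\le C_zV .
\end{equation}
For $f:K\to\mathbb R$, set $\mathcal E_zf:=\sum_{k\ge0}Q_z^k(f\one_K)$ and $\Gamma_zf:=(P_z\mathcal E_zf)|_K$. The entry $\Gamma_z(x,y)$ is the total $P_z$-weight of the paths from $x$ whose first return to $K$ is at $y$. It is finite, by \eqref{eq:sum} and $JV<\infty$.

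The matrix $\Gamma_z$ is irreducible and non-increasing in $z$. By dominated convergence, it is continuous in $z$ and tends to $0$ as $z\to\infty$. As $z\downarrow z_0$, the weight of any cycle through $*$ diverges, because it contains the factor $1/(z-z_0)$. So the spectral radius diverges too. Hence there is $\lambda>z_0$ for which $\Gamma_\lambda$ has spectral radius one.

Let $f>0$ satisfy $\Gamma_\lambda f=f$, and set $h:=\mathcal E_\lambda f$. Then $0<h\le CV$ and $P_\lambda h=h$, that is, $\cL h=\lambda h$.

\emph{Step 2: the transformed chain.} Let $Y$ be the Markov chain with holding rates $\kappa+\lambda$ and jump matrix $P_\lambda(\bt,\bt')h(\bt')/h(\bt)$. From any $\bt$, its jump chain reaches $K$ with probability $\mathcal E_\lambda f(\bt)/h(\bt)=1$. So $Y$ is irreducible, recurrent and non-explosive. Expanding over the number of jumps and comparing with \eqref{eq:series} yields
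\begin{equation}\label{eq:Y}
\PP_\bt(Y_s=\bt')=e^{-\lambda s}M_s(\bt,\bt')\frac{h(\bt')}{h(\bt)} .
\end{equation}
In particular $M_sh=e^{\lambda s}h$. The generator of $Y$ maps $F/h$ to $(\cL-\lambda)F/h$.

\emph{Step 3: a lower bound for $h$.} By Lemma~\ref{lem:drift}(1), there is a finite set $K'\supset K$ such that $(\cL-\lambda)\sz^a\ge c\sz^{1+a}$ outside $K'$. In particular $\sz^a\le P_\lambda\sz^a$ there. Take $\delta>0$ with $\delta\sz^a\le h$ on $K'$. The function $d:=(\delta\sz^a-h)_+$ vanishes on $K'$ and satisfies $d\le Q_\lambda d$. Hence $d\le\delta Q_\lambda^k\sz^a$ for all $k$, and the right side tends to $0$ by \eqref{eq:sum}. So $h\ge\delta\sz^a$.

\emph{Step 4: coming down from infinity.} By Step 3, the function $\sz^a/h$ is bounded. The generator of $Y$ maps it to a function that is at least $c\sz^{1+a}/h-C\one_{K'}$. Apply Dynkin's formula up to the $k$-th jump and let $k\to\infty$. For every stopping time $\sigma$ we obtain
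\[
\E_\bt\int_0^\sigma\frac{|Y_r|^{1+a}}{h(Y_r)}\,dr\le C+C\,\E_\bt\int_0^\sigma\one_{K'}(Y_r)\,dr .
\]
The choice $\sigma=1$ gives \eqref{eq:int}. If $\gamma>\theta$, it follows that $G\le\int_0^1M_r\sz\,dr\le Ch$, so $h\asymp G$.

Now take for $\sigma$ the hitting time of $K'$. Since $h\le CV\le C\sz^{1+a}$, we get $\sup_\bt\E_\bt[\sigma]<\infty$. Let $\tau$ be the time of the first jump of $Y$ into $*$. As $K'$ is finite and $Y$ is irreducible, there is $s_1$ with $\inf_\bt\PP_\bt(\tau\le s_1)>0$. Therefore
\begin{equation}\label{eq:tau}
\sup_\bt\PP_\bt(\tau>s)\le Ce^{-\omega s},\qquad\inf_\bt\PP_\bt(Y_{s_1}=*)>0,
\end{equation}
where the second bound holds because $Y$ may stay at $*$ for a time $s_1$. By Doeblin's theorem, $Y$ has an invariant law $\tilde\pi>0$. After decreasing $\omega$ if necessary, the total variation distance from the law of $Y_s$ to $\tilde\pi$ is at most $Ce^{-\omega s}$, for every starting point.

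Put $\pi:=\tilde\pi/h$. By \eqref{eq:Y}, we have $\pi M_s=e^{\lambda s}\pi$ and \eqref{eq:ergo}. Integrating \eqref{eq:int} against $\pi$ gives
\begin{equation}\label{eq:pia}
\br{\pi,\sz^{1+a}}<\infty .
\end{equation}
So $\pi$ has finite mass, and rescaling $\pi$ and $h$ produces a Perron triplet.

\emph{Step 5: uniqueness.} Let $(\lambda',\pi',h')$ be any Perron triplet. The matrix $e^{-\lambda'}M_1(\bt,\bt')h'(\bt')/h'(\bt)$ is stochastic, has positive entries, and has the invariant law $\pi'h'$. Hence $e^{-\lambda'n}M_n(\bt,\bt')\to h'(\bt)\pi'(\bt')>0$. This limit and the normalization determine the triplet. In particular the triplet does not depend on $a$.
\end{proof}

\subsection{Moments and regularization}\label{ss:reg}

The equation $\pi M_s=e^{\lambda s}\pi$ implies
\begin{equation}\label{eq:dom}
M_s(*,\cdot)\le e^{\lambda s}\pi/\pi(*).
\end{equation}
Together with \eqref{eq:single1}, this gives
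\begin{equation}\label{eq:pM}
\int_0^1\br{p,M_r\sz^q}\,dr\le C\br{\pi,\sz^q}.
\end{equation}

\begin{lemma}\label{lem:moments}
The statements on the moments of $\pi$ in Theorem~\ref{thm:PF} hold.
\end{lemma}

\begin{proof}
Let $b\ge0$, $b>\alpha$ and $\bm_b<\infty$. By Lemma~\ref{lem:drift}(2), the generator of $Y$ maps $\sz^b/h\ge0$ to a function that is at most $-c\sz^{1+b}/h+C$. By Dynkin's formula,
\[
\int_0^s\E_*\big[|Y_r|^{1+b}/h(Y_r)\big]\,dr\le C(1+s).
\]
Divide by $s$ and use Fatou's lemma to get $\br{\pi,\sz^{1+b}}<\infty$. The case $b=0$ settles $q\le1$ for $\gamma<\theta$. For $\gamma\ge\theta$, the claims for $q\le1$ follow from \eqref{eq:pia}.

Conversely, $\int_0^1M_r\sz^q\,dr\ge\sz^q\int_0^1e^{-\kappa r}\,dr\ge c\sz^{q-1}$. So \eqref{eq:pM} gives $\bm_{q-1}\le C\br{\pi,\sz^q}$.
\end{proof}

\begin{proposition}\label{prop:reg}
If $q\ge0$ and $\br{\pi,\sz^q}<\infty$, then $M_1\sz^q\le Ch$.
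\end{proposition}

\begin{proof}
It suffices to find an admissible $a$ such that
\begin{equation}\label{eq:goal}
M_s\sz^q\le C\sz^{1+a},\qquad\tfrac12\le s\le1 .
\end{equation}
Indeed, $M_1\sz^q=2\int_0^{1/2}M_rM_{1-r}\sz^q\,dr$ is then at most $Ch$ by \eqref{eq:int}. If $q<1$ and $\gamma\ne\theta$, Lemma~\ref{lem:moments} lets us replace $q$ by $1$. Two cases remain.

\emph{Case 1: $q<1$ and $\gamma=\theta$.} Choose $b=1+a\in(0,1)$ with $b^2\ge q$. Since $h$ is bounded, \eqref{eq:int} gives $\int_0^2M_u\sz^b\,du\le C$. By \eqref{eq:hold}, $M_s\sz^b\le C\sz$ for $s\le1$. As $M_s1\le1$, Jensen's inequality gives $M_s\sz^q\le C\sz^{q/b}\le C\sz^b$.

\emph{Case 2: $q\ge1$.} By \eqref{eq:pM} we have $\E_p[A]<\infty$, so Lemma~\ref{lem:mass} applies, whatever the sign of $\gamma-\theta$. Let $R_s(\bt)\le M_s\sz^q(\bt)$ be the expected sum of the $q$-th powers of the sizes of the clusters at time $s$ that meet the initial tree. Classify the clusters by the oldest block they meet. By (M),
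\begin{equation}\label{eq:top}
M_s\sz^q(\bt)\le R_s(\bt)+\beta\int_0^sM_r\sz(\bt)\,\br{p,R_{s-r}}\,dr .
\end{equation}

We claim that $R_s\le CG$ for $\frac14\le s\le1$. For $u\in\bt$, let $\nu_u$ be the size of the open component of $u$ at time $s$ when the edges of $\bt$ are deleted. By \eqref{eq:dom},
\[
\E[\nu_u^q\mid\eta_u>s]\le e^{(\beta+\theta)s}M_s\sz^q(*)\le C .
\]
An active component $\cC$ of $\bt$ lies in a cluster of size $\sum_{u\in\cC}\nu_u$. The $q$-th power of this size is at most $|\cC|^{q-1}\sum_{u\in\cC}\nu_u^q$. Given the lifetimes of the edges of $\bt$, the event that $\cC$ is active at time $s$ is the intersection of $\{\eta_u>s\}$, $u\in\cC$, with an event that depends only on $(\eta_{u})_{u\notin\cC}$. By independence,
\[
R_s(\bt)\le C\sum_{v\in\bt}\E\Big[|\cC_s(v)|^{q-1}\exp\Big(-\int_0^s\vartheta(r)|\cC_r(v)|\,dr\Big)\Big].
\]
The integral over $[s/2,s]$ is at least $\theta s|\cC_s(v)|/2$, which absorbs the factor $|\cC_s(v)|^{q-1}$. Hence $R_s\le CS_{s/2}\le CG$, as claimed.

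Let $\frac12\le s\le1$, and split the integral in \eqref{eq:top} at $r=\frac14$. On the first part, $\br{p,R_{s-r}}\le C\br{p,G}$ and $\int_0^{1/4}M_r\sz\,dr\le CU\le CG$. On the second part, $M_r\sz\le CG$ by Lemma~\ref{lem:mass}, and $\int_0^1\br{p,R_r}\,dr<\infty$ by \eqref{eq:pM}. Thus $M_s\sz^q\le CG$.

It remains to check that $G\le C\sz^{1+a}$. This is trivial if $\gamma>\theta$, since then $a=0$. If $\gamma\le\theta$, Lemma~\ref{lem:drift}(2) with $b=1+a$ gives $\cL^0\sz^b\le C\sz^b-c\sz$. Then \eqref{eq:comp} yields $G\le G^0\le C\sz^b$.
\end{proof}

\subsection{Perron--Frobenius theorem}

\begin{proof}[Proof of Theorem~\ref{thm:PF}]
Proposition~\ref{prop:eigen} shows that (ii) implies (iii). Clearly (iii) implies (i). Suppose that (ii) fails. By Lemma~\ref{lem:lower}, $\br{p,M_r(\cdot,*)}=\infty$ for every $r>0$. By \eqref{eq:single2}, $M_s(*,*)=\infty$ for every $s>0$. Hence
\[
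M_{3s}(\bt,\bt')\ge M_s(\bt,*)M_s(*,*)M_s(*,\bt')=\infty,
\]
and (i) fails.

To get \eqref{eq:main}, apply \eqref{eq:ergo} at time $s-1$ to $M_1f$, which is bounded by $Ch$ by Proposition~\ref{prop:reg}. The other statements are in Proposition~\ref{prop:eigen} and Lemma~\ref{lem:moments}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:old}]
If a Perron triplet exists with $\br{\pi,\sz^2}<\infty$, then $\bm_1<\infty$ by Theorem~\ref{thm:PF}. Conversely, let $\bm_1<\infty$. Then (ii) holds, $\br{\pi,\sz^2}<\infty$, and \eqref{eq:main} gives \eqref{eq:old} for $s\ge1$. Lemma~\ref{lem:drift}(2) with $b=1$ and \eqref{eq:comp} give $\int_0^2M_u\sz^2\,du\le C\sz$. By \eqref{eq:hold}, $M_s\sz^2\le C\sz^2$ for $s\le1$, which covers the remaining times.
\end{proof}

\section{Almost sure and $L^1$ convergence of the process}

We now work under the assumptions of Theorem~\ref{thm:KS}. Since $\lambda>0$, we have $\gamma>\theta$. Hence $h\asymp G\asymp U\ge c$ and $\br{\pi,\sz}<\infty$. The mean number of events before time $s$ is $\int_0^sM_r\kappa\,dr<\infty$, so there is no explosion. Let $(\cF_s)$ be the filtration of the process with its vertices labeled, and set $\Phi(x):=x\log(1+x)$.

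\subsection{The embedded general branching process}

Call \emph{founders} the nodes of type $*$ in the genealogical tree of clusters. The \emph{family} of a founder consists of itself and of the descendants reached without meeting another founder. Its \emph{children} are the first founders met. The families, with the birth times of the children, are i.i.d. So the founders $x$, with their birth times $\sigma_x$, form a general (Crump--Mode--Jagers) branching process.

Let $X'_s$ be the family of the initial vertex at time $s$, and let $\xi$ be the point process of the birth times of its children. Put $\mu:=\E\xi$ and $\hat\xi:=\int e^{-\lambda s}\xi(ds)$. The expansion that gave \eqref{eq:Y}, stopped at $*$, gives
\begin{equation}\label{eq:family}
e^{-\lambda s}\mu(ds)=\PP_*(\tau\in ds),\qquad e^{-\lambda s}\E\br{X'_s,f}=h(*)\,\E_*\big[(f/h)(Y_s);\tau>s\big].
\end{equation}
Since $\tau<\infty$ a.s.\ from every starting point, the same expansion gives
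\begin{equation}\label{eq:cond}
\E[\hat\xi\mid\cF_s]=\int_{[0,s]}e^{-\lambda r}\xi(dr)+e^{-\lambda s}\frac{\br{X'_s,h}}{h(*)} .
\end{equation}
We use the following classical results.

\begin{theorem}\label{thm:CMJ}
Consider a general branching process with reproduction $\xi$ and a non-negative c\`adl\`ag characteristic $\phi$, the pairs $(\xi_x,\phi_x)$ being i.i.d. Assume that $\mu=\E\xi$ is absolutely continuous, that $\int e^{-\lambda s}\mu(ds)=1$ for some $\lambda>0$, and that for some $z\in(0,\lambda)$,
\[
\int e^{-zs}\mu(ds)<\infty,\qquad\E\sup_{s\ge0}e^{-zs}\phi(s)<\infty .
\]
Put $Z^\phi_s:=\sum_{x:\sigma_x\le s}\phi_x(s-\sigma_x)$ and $m_\phi:=\int_0^\infty e^{-\lambda s}\E\phi(s)\,ds\big/\int se^{-\lambda s}\mu(ds)$.
\begin{enumerate}
\item[(a)] \textup{\cite[Theorem 5.4]{Ner}} There is $W'\ge0$, not depending on $\phi$, such that $e^{-\lambda s}Z_s^\phi\to m_\phi W'$ a.s.
\item[(b)] \textup{\cite[Theorem 6.3]{Ner}} If $\psi$ is another such characteristic with $m_\psi>0$, then $Z^\phi_s/Z^\psi_s\to m_\phi/m_\psi$ a.s.\ on the event that the total progeny is infinite.
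\item[(c)] \textup{\cite{Don,Ner}} If $\E\Phi(\hat\xi)<\infty$, then $\E W'=1$, and $W'>0$ a.s.\ on that event.
\item[(d)] \textup{\cite{Big,Lyo}} If $\E\Phi(\hat\xi)=\infty$, then the sum of $e^{-\lambda\sigma_x}$ over the $n$-th generation tends to $0$ a.s.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:apply}
Let $q=0$, or let $q>\alpha$ and $\bm_q<\infty$. For $0\le f\in\cB(\sz^q)$, Theorem~\ref{thm:CMJ} applies to $\phi(s)=\br{X'_s,f}$, with $Z^\phi_s=\br{X_s,f}$ and $m_\phi=h(*)\br{\pi,f}$. Almost surely, the GFI process survives if and only if there are infinitely many founders.
\end{lemma}

\begin{proof}
Take $\omega$ as in \eqref{eq:tau} and $\max(0,\lambda-\omega)<z<\lambda$. The conditions on $\mu$ follow from \eqref{eq:family}. The value of $m_\phi$ follows from \eqref{eq:family} and the cycle formula for $\tilde\pi=\pi h$.

We have $J\sz^q\le C\sz^{q+1}$ and $\br{\pi,\sz^{q+1}}<\infty$. Bound the supremum by a sum over all the clusters of the family, each discounted at its birth time. This gives
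\[
\E\sup_se^{-zs}\br{X'_s,\sz^q}\le1+C\int_0^\infty e^{-zs}\,\E\br{X_s',\sz^{q+1}}\,ds .
\]
The integrand is bounded on $[0,1]$ by \eqref{eq:dom}. For $s\ge1$, Proposition~\ref{prop:reg}, \eqref{eq:family} and \eqref{eq:tau} give
\[
\E\br{X_s',\sz^{q+1}}\le C\,\E\br{X'_{s-1},h}\le Ce^{(\lambda-\omega)s}.
\]
So the integral is finite.

As there is no explosion, infinitely many founders imply survival. Conversely, \eqref{eq:sum} with $z=0$ and $a=0$ shows that the descendants of any cluster, stopped at the types in $K$, are a.s.\ finite in number. On survival there are therefore infinitely many clusters with type in $K$. Each of them is a founder, or splits off a founder at its next event with probability bounded below. The conditional Borel--Cantelli lemma concludes the proof.
\end{proof}

\begin{lemma}\label{lem:W}
We have $W=h(*)W'$ a.s., and $W=0$ a.s.\ if $\E\Phi(\hat\xi)=\infty$.
\end{lemma}

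\begin{proof}
Apply (a) to the indicator of each tree and use Fatou's lemma. This gives $W\ge h(*)W'$. If $\E\Phi(\hat\xi)<\infty$, equality follows from (c) and $\E W\le h(*)$.

Let $W_x$ be the copy of $W$ built from the descendants of the founder $x$. Then $W\ge\sum_xe^{-\lambda\sigma_x}W_x$, the sum being over the children of the initial vertex. Both sides have the same finite mean, so they are equal. By iteration, the same identity holds with the sum over the $n$-th generation of founders. The conditional expectation of $W$ given the families of the earlier generations is thus $\E[W]\sum_xe^{-\lambda\sigma_x}$, and it converges to $W$ a.s. If $\E\Phi(\hat\xi)=\infty$, then (d) gives $W=0$, and hence $W'=0$.
\end{proof}

\subsection{The $L\log L$ condition}

\begin{proposition}\label{prop:LlogL}
The conditions $\E_p\Phi(A)<\infty$, $\E W=h(*)$ and $\E\Phi(\hat\xi)<\infty$ are equivalent.
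\end{proposition}

The proof uses elementary versions of Burkholder's inequality \cite{Bur} and of the Garsia--Neveu lemma \cite[Chapter VI]{DM}. The function $\Phi$ is convex, with $\Phi'(0)=0$ and $\Phi'(x)\le2\log(1+x)$. We have $\Phi(ux)\le\max(u,u^2)\Phi(x)$, and hence $\Phi(x+y)\le2\Phi(x)+2\Phi(y)$. Moreover, for $x,y\ge0$,
\begin{align}
\Phi(x+y)-\Phi(x)&\le y+y\log(1+x)+\Phi(y),\label{eq:Phi1}\\
x\log(1+y)&\le\Phi(x)+y .\label{eq:Phi2}
\end{align}

\begin{proof}[Proof of Proposition~\ref{prop:LlogL}]
By Lemma~\ref{lem:W}, the second condition implies the third. Steps 1 and 2 show that the first implies the second, and Step 3 that the third implies the first.

\emph{Step 1: if $\E_p\Phi(A)<\infty$, then $\E_\bt\Phi(\br{X_1,h})\le C|\bt|$.} Let $\cU_k$ be the integral against $e^{-\zeta s}ds$ of the number of active vertices in the blocks of generation at most $k$. Then $\cU_0=A_\zeta$, and $\cU_k$ increases to $\cU:=\int_0^\infty e^{-\zeta s}\br{X_s,\sz}\,ds$. By (M),
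\[
\cU_{k+1}\le A_\zeta+\Sigma,\qquad\Sigma:=\sum_ie^{-\zeta r_i}\,\cU_{k,i}.
\]
Here the sum is over the growth marks that fall, at times $r_i$, on active vertices of the initial tree, and $\cU_{k,i}$ is the variable $\cU_k$ of the process generated by the $i$-th block.

Use the filtration that reveals at time $0$ the edge lifetimes and detection marks of the initial tree, and reveals each block of generation one at its birth, together with its link and all its descendants. The activity of an initial vertex just before time $r$ depends only on what has been revealed before $r$. So the marks in the sum have predictable intensity $\beta\,\Xi_{r-}dr$, and each $\cU_{k,i}$ is independent of the past, with the law of $\cU_k$ under $\PP_p$. The compensator of $\Sigma$ thus has total mass
\[
\Lambda=\beta A_\zeta\,\E_p[\cU_k]\le\beta A_\zeta\br{p,U}\le CA .
\]
Sum \eqref{eq:Phi1} over the jumps of $\Sigma$, compensate, and apply \eqref{eq:Phi2}:
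\begin{align*}
\E_\bt\Phi(\Sigma)&\le\E_\bt[\Lambda]+\E_\bt[\Lambda\log(1+\Sigma)]+\E_\bt\sum_ie^{-\zeta r_i}\Phi(\cU_{k,i})\\
&\le2\E_\bt[\Lambda]+\E_\bt\Phi(\Lambda)+\beta\,\E_\bt[A_\zeta]\,\E_p\Phi(\cU_k).
\end{align*}
Therefore
\begin{equation}\label{eq:rec}
\E_\bt\Phi(\cU_{k+1})\le C\,\E_\bt[A+\Phi(A)]+2\beta\,\E_\bt[A_\zeta]\,\E_p\Phi(\cU_k).
\end{equation}
Average over $\bt$ with law $p$ and use \eqref{eq:zeta}. This gives $\E_p\Phi(\cU_{k+1})\le C+\frac12\E_p\Phi(\cU_k)$, so $\sup_k\E_p\Phi(\cU_k)<\infty$. Since $A\le|\bt|$ and $G\le C\sz^\alpha$, \eqref{eq:rec} now gives
\[
\E_\bt\Phi(\cU)\le C|\bt|^\alpha\log(1+|\bt|)\le C|\bt| .
\]
Finally, $\E_\bt[\cU\mid\cF_1]\ge e^{-\zeta}\br{X_1,U}\ge c\br{X_1,h}$, and Jensen's inequality proves the claim.

\emph{Step 2: truncation.} Let $Z:=\br{X_1,h}$. Step 1 and $\br{\pi,\sz}<\infty$ give $\E_\pi[Z+\Phi(Z)]<\infty$. Given $\cF_n$, we have
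\[
\cW_{n+1}-\cW_n=e^{-\lambda(n+1)}\sum_i\big(Z_i-\E[Z_i\mid\cF_n]\big),
\]
where the $Z_i$ are independent versions of $Z$, one started from each cluster of $X_n$. Split each $Z_i$ according to whether $Z_i\le e^{\lambda n}$, and center the two parts. This writes $\cW_n-\cW_0$ as the sum of two martingales. By \eqref{eq:dom}, the second moments of the increments of the first one sum to at most
\[
C\sum_ne^{-\lambda n}\E_\pi[Z^2;Z\le e^{\lambda n}]\le C\,\E_\pi[Z].
\]
The first absolute moments of the increments of the second one sum to at most
\[
C\sum_n\E_\pi[Z;Z>e^{\lambda n}]\le C\,\E_\pi[Z+\Phi(Z)].
\]
So $\cW_n$ converges in $L^1$, and $\E W=h(*)$.

\emph{Step 3: if $\E\Phi(\hat\xi)<\infty$, then $\E_p\Phi(A)<\infty$.} Start from $*$, and consider the first block attached to the initial vertex. Let $B_s$ be the integral over $[0,s]$, against $e^{-\lambda r}dr$, of the number of active vertices of this block. We claim that
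\begin{equation}\label{eq:pot}
\E[B_\infty-B_s\mid\cF_s]\le C\,\E[\hat\xi\mid\cF_s].
\end{equation}
Suppose first that the block is not yet born. If the initial vertex is active, then $X'_s=\delta_*$, and the left side is at most $Ce^{-\lambda s}\E_p[A]$ by (M). If it is inactive, the left side is zero.

Suppose now that the block is born. Its vertices that lie in a cluster $\bt$ of $X'_s$ contribute at most
\[
e^{-\lambda s}\int_0^\infty e^{-\lambda r}S_r(\bt)\,dr\le Ce^{-\lambda s}G(\bt)\le Ce^{-\lambda s}h(\bt).
\]
Every other active vertex of the block has formed a cluster of size one. At the first such time $\sigma\le s$ it was a child of the initial founder, and distinct vertices give distinct children. Such a vertex contributes at most $e^{-\lambda\sigma}/\lambda$. In all cases \eqref{eq:pot} follows from \eqref{eq:cond}.

Taking $s=0$ in \eqref{eq:pot} shows that $\E B_\infty<\infty$. The process $\Phi'(B_s)$ is adapted, non-decreasing and absolutely continuous. By \eqref{eq:pot}, Fubini's theorem and \eqref{eq:Phi2},
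\[
\E\Phi(B_\infty)=\E\int_0^\infty(B_\infty-B_s)\,d\Phi'(B_s)\le C\,\E\big[\hat\xi\,\Phi'(B_\infty)\big]\le2C\big(\E\Phi(\hat\xi)+\E B_\infty\big)<\infty .
\]
With positive probability, the only mark of the initial vertex in $[0,2]$ is a growth mark in $[0,1]$. This event is independent of the process generated by the block. On it $B_\infty\ge e^{-2\lambda}A$, where $A$ is computed in that process. Hence $\E_p\Phi(A)<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:KS}]
Statement (1) follows from Proposition~\ref{prop:LlogL}, Lemmas~\ref{lem:apply} and~\ref{lem:W}, and Theorem~\ref{thm:CMJ}(c). The convergences in (3) follow from the same lemmas and Theorem~\ref{thm:CMJ}(a),(b).

In particular, almost surely, $e^{-\lambda s}X_s(\bt)h(\bt)\to W\pi(\bt)h(\bt)$ for every $\bt$. The sums over $\bt$ of the two sides are $\cW_s$ and $W$. By Scheff\'e's lemma the convergence holds in $\ell^1(\TT)$, which gives \eqref{eq:LLN} for $f\in\cB(h)$.

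If $\E W=h(*)$, then $(\cW_s)$ is uniformly integrable, so \eqref{eq:LLN} holds in $L^1$ for finitely supported $f$. By \eqref{eq:dom}, $e^{-\lambda s}\E\br{X_s,|f|}\le\br{\pi,|f|}/\pi(*)$. The convergence therefore extends to every $\pi$-integrable $f$. This proves (2).

Finally, let $\bm_q=\infty$ and $L\in\mathbb N$. At time $s$, trees with $|T|^q>Le^{\lambda s}$ are attached at rate $\beta\br{X_s,\sz}\,\PP(|T|^q>Le^{\lambda s})$. On $\{W>0\}$ we have $\br{X_s,\sz}\ge We^{\lambda s}/2$ for large $s$, so this rate has infinite integral. By the conditional Borel--Cantelli lemma, such attachments occur at arbitrarily large times. As $L$ is arbitrary, the proof is complete.
\end{proof}

\appendix
\section{The extremal property of paths}

Lemma~\ref{lem:tree} is \cite[Lemma 3.6]{GSZ} when $\varphi(i)=i^b$ with $0<b\le1$. We need it for general concave sequences, so we include a proof.

\begin{proof}[Proof of Lemma~\ref{lem:tree}]
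Let $1\le k\le n/2$, and call an edge \emph{central} if both of its sides have at least $k$ vertices. A path has exactly $n-2k+1$ central edges. We show that no tree has more.

Suppose that a central edge $e$ exists, and root each side of $e$ at the corresponding endpoint. In a side with $m$ vertices, take a deepest vertex whose subtree has at least $k$ vertices. It has at least $k-1$ strict descendants, and the edges from these to their parents are not central. So this side contains at most $m-k$ central edges. Adding the two sides and $e$ gives at most $n-2k+1$.

By concavity, $k\mapsto\varphi(k)+\varphi(n-k)$ is non-decreasing on $1\le k\le n/2$. Summation by parts over the size of the smaller side concludes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AD} M. Andr\'e and J.-J. Duchamps. Sharp $L\log L$ condition for supercritical Galton--Watson processes with countable types. arXiv:2503.05575, 2025.

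\bibitem{AH} S. Asmussen and H. Hering. Strong limit theorems for general supercritical branching processes with applications to branching diffusions. \emph{Z. Wahrsch. Verw. Gebiete}, 36:195--212, 1976.

\bibitem{BBC} V. Bansaye, T. Berah, and B. Cloez. Strong law of large numbers and $L\log L$ condition for supercritical branching processes. arXiv:2503.03324, 2025.

\bibitem{BCGM} V. Bansaye, B. Cloez, P. Gabriel, and A. Marguet. A non-conservative Harris ergodic theorem. \emph{J. Lond. Math. Soc. (2)}, 106:2459--2510, 2022.

\bibitem{BGY} V. Bansaye, C. Gu, and L. Yuan. A growth-fragmentation-isolation process on random recursive trees and contact tracing. \emph{Ann. Appl. Probab.}, 33:5233--5278, 2023.

\bibitem{Ber} J. Bertoin. Fires on trees. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 48:909--921, 2012.

\bibitem{Big} J. D. Biggins. Martingale convergence in the branching random walk. \emph{J. Appl. Probab.}, 14:25--37, 1977.

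\bibitem{Bur} D. L. Burkholder. Distribution function inequalities for martingales. \emph{Ann. Probab.}, 1:19--42, 1973.

\bibitem{CV} N. Champagnat and D. Villemonais. Exponential convergence to quasi-stationary distribution and $Q$-process. \emph{Probab. Theory Related Fields}, 164:243--283, 2016.

\bibitem{DM} C. Dellacherie and P.-A. Meyer. \emph{Probabilities and Potential B}. North-Holland, 1982.

\bibitem{Don} R. A. Doney. A limit theorem for a class of supercritical branching processes. \emph{J. Appl. Probab.}, 9:707--724, 1972.

\bibitem{GSZ} C. Gu, M. Shen, and R. Zhang. Perron--Frobenius theorem for a general tree-valued growth-fragmentation-isolation process. arXiv:2606.24599, 2026.

\bibitem{Lyo} R. Lyons. A simple path to Biggins' martingale convergence for branching random walk. In \emph{Classical and Modern Branching Processes}, pages 217--221. Springer, 1997.

\bibitem{MKD} J. M\"uller, M. Kretzschmar, and K. Dietz. Contact tracing in stochastic and deterministic epidemic models. \emph{Math. Biosci.}, 164:39--64, 2000.

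\bibitem{Ner} O. Nerman. On the convergence of supercritical general (C-M-J) branching processes. \emph{Z. Wahrsch. Verw. Gebiete}, 57:365--395, 1981.

\bibitem{VJ} D. Vere-Jones. Ergodic properties of nonnegative matrices I. \emph{Pacific J. Math.}, 22:361--386, 1967.

\end{thebibliography}

\end{document}
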